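\documentclass[11pt,a4paper,reqno]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}

\DeclareMathOperator{\cn}{div}
\DeclareMathOperator{\RE}{Re}
\newcommand{\eps}{\varepsilon}
\newcommand{\mez}{\frac12}
\newcommand{\xR}{\mathbb{R}}
\newcommand{\xT}{\mathbb{T}}
\newcommand{\xZ}{\mathbb{Z}}
\newcommand{\Hr}{\mathcal{H}}
\newcommand{\Br}{\mathscr{B}}
\newcommand{\Or}{\mathscr{O}}
\newcommand{\nm}[1]{\lVert #1\rVert}

\title{A short proof of the boundary observability\\ of gravity water waves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Alazard proved that the energy of a small gravity wave of frequency at most $N$ in a
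rectangular tank can be estimated by watching two walls during a time $N^\beta$,
$\beta>1/2$. We give a short proof, which also reaches $\beta=1/2$. Apart from the
existence theorem already used in the original proof, it relies on Duhamel's formula
and on expanding the square of a Fourier series. For data multiplied by a cut-off
function, we show by a counterexample that the original statement needs a frequency
condition, implicit in its proof, and we prove it under that condition.
\end{abstract}

\section{Introduction}

Let a perfect liquid move under gravity in a tank of depth $h$ with horizontal section
$Q=[0,L_1]\times[0,L_2]$. It occupies the region
$$
\Omega(t)=\{(x,y)\,:\,x\in Q,\ -h\le y\le\eta(t,x)\},
$$
its velocity is the gradient of a potential $\phi$, and its energy
$$
\Hr=\frac g2\int_Q\eta^2\,dx+\mez\iint_{\Omega(t)}|\nabla_{x,y}\phi|^2\,dxdy
$$
does not depend on time. Alazard \cite{A} discovered that $\Hr$ is controlled by a
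measurement made along the lines where the free surface meets two adjacent walls.
The purpose of this paper is to give a simpler proof of this fact.

\subsection{The equations}

Write $\nabla=\nabla_x$. The potential is harmonic in $\Omega(t)$, its normal derivative
vanishes on the walls and on the bottom, and
\begin{equation}\label{ww}
\partial_t\eta=\partial_y\phi-\nabla\eta\cdot\nabla\phi,\qquad
\partial_t\phi+\mez|\nabla_{x,y}\phi|^2+g\eta=0\qquad\text{on }y=\eta.
\end{equation}
One also requires that the surface be orthogonal to the walls, that $\eta\ge-h/2$ and
that $\int_Q\eta\,dx=0$. The motion is determined by $\eta$ and $\psi=\phi|_{y=\eta}$.

As in \cite{ABZ4} and \cite[\S2]{A}, functions on $Q$ are extended by reflection to
\emph{even} functions (in each variable) on $\xT^2=\xR^2/(2L_1\xZ\times2L_2\xZ)$, and a
smooth solution in the tank is the restriction of a smooth, even, periodic solution.
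The conditions on the walls then hold by symmetry. We denote by $\nm\cdot_s$ the norm
of $H^s(\xT^2)$, normalized so that $\nm f_0^2=\int_Q|f|^2dx$ for even $f$, and we set
$$
G_0=|D|\tanh(h|D|),\qquad u=\sqrt g\,\eta+iG_0^{1/2}\psi,\qquad u_0=u|_{t=0}.
$$

\subsection{Observability from the walls}

The control of linear water waves was first studied by Reid and Russell \cite{RR}.
For the nonlinear equations with surface tension, Alazard, Baldi and Han-Kwan \cite{ABHK}
combined paradifferential calculus with inequalities of Ingham type. For pure gravity
waves, whose group velocity tends to zero at high frequency, Alazard \cite{A} used instead
the multiplier method, which he then applied to stabilization \cite{A2}. The quantity
observed in \cite{A} is the following.

\begin{defi}
Let $\Theta=-\eta\partial_t\psi-\frac g2\eta^2$ and $\Gamma_j=Q\cap\{x_j=L_j\}$. We set
$$
\Br_j(T)=L_j\int_0^T\!\!\int_{\Gamma_j}\Theta\,dS\,dt,\qquad \Br(T)=\Br_1(T)+\Br_2(T).
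$$
\end{defi}

\begin{theo}\label{TI}
Let $\beta\ge1/2$, $s\ge6$, $A\ge1$, and let $\chi$ be a smooth even function on $\xT^2$,
for instance $\chi\equiv1$ or $\chi\in C_0^\infty(Q)$. One can find $K_0,\kappa,c>0$ with
the following property. Let $N\ge1$ and let each of $\eta_0,\psi_0$ be of the form
\begin{equation}\label{data}
\chi(x)\sum_{|n|+|m|\le N}a_{nm}\cos\Big(\frac{\pi nx_1}{L_1}\Big)
\cos\Big(\frac{\pi mx_2}{L_2}\Big),\qquad |a_{nm}|\le cN^{-\kappa},
\end{equation}
with $\int_Q\eta_0\,dx=0$. If $\chi\not\equiv1$, suppose also that
\begin{equation}\label{freq}
\nm{u_0}_s\le AN^{2\beta s}\nm{u_0}_0 .
\end{equation}
Then the water-wave equations have a unique smooth solution with these data on $[0,T_N]$,
where $T_N=K_0+K_0N^\beta$, and
$$
\Br(T_N)\ge\Hr.
$$
For a solution which does not depend on $x_2$, one wall is enough:
$$
L_1\int_0^{T_N}\Theta(t,L_1,0)\,dt\ge\Hr.
$$
\end{theo}

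Let us compare this with the main result of \cite{A} (Theorem 1.2 there; we always refer
to the arXiv version).

$(i)$ For $\chi\equiv1$ the statements are the same, except that the value $\beta=1/2$,
excluded in \cite{A}, is now allowed.

$(ii)$ For $\chi\in C_0^\infty(Q)$, condition \eqref{freq} is absent from the statement
in \cite{A}, but the proof there uses a stronger one. It is asserted in \cite[\S5]{A}, for
any large integer $s$, that
$$
\nm{(\eta_0,\nabla\psi_0)}_{H^{s+1/2}\times H^{s-1/2}}
\le CN^{s+1/2}\nm{(\eta_0,\nabla\psi_0)}_{L^2\times H^{-1}},
$$
which implies \eqref{freq} as soon as $(2\beta-1)s\ge1/2$. This inequality is attributed
to the Leibniz rule, which however produces on the right the norm of the trigonometric
sums, not of their products with $\chi$. The literal statement with a cut-off is in fact
false, so that \eqref{freq} cannot be removed:

\begin{prop}\label{counter}
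There is $\chi\in C^\infty$, with compact support in the interior of $Q$, such that for all
$\beta,K_0,\kappa,c>0$ there are $N\ge1$ and data of the form \eqref{data}, with $\eta_0=0$,
whose solution exists on $[0,T_N]$ and satisfies $\Br(T_N)<\Hr$.
\end{prop}

$(iii)$ For $\beta>1/2$, condition \eqref{freq} only serves to exclude sums which are almost
annihilated by $\chi$. Indeed, let $\bar a$ be the largest modulus of the coefficients of
$\eta_0$ and $\psi_0$. Since \eqref{data} has $O(N^2)$ terms, each of size $O(N^{s+1}\bar a)$
in $H^{s+1}$,
\begin{equation}\label{crude}
\nm{u_0}_s\le C(s,\chi)N^{s+3}\bar a .
\end{equation}
So, for any fixed $M$, all data with $\nm{u_0}_0\ge N^{-M}\bar a$ satisfy \eqref{freq},
with $A=C(s,\chi)$, once $(2\beta-1)s\ge M+3$.

\subsection{Strategy of the proof}

The proof in \cite{A} rests on an exact nonlinear identity. That identity is obtained from a
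Pohozaev formula for the Dirichlet to Neumann operator and from several conservation laws,
and its end terms are then estimated by interpolation along the nonlinear flow. We use none
of these steps. Our starting point is that the smallness of the data, which is imposed to make
the solution live until $T_N$, also makes it essentially linear until $T_N$. For data of size
$\eps$, replacing the wave by the linear one changes $\Br(T)$ by $O(T^2\eps^3)$, and the
powers of $N$ lost in comparing $\eps^2$ with $\Hr$ are absorbed by $\kappa$.

For the linear wave, the observation is the integral of the square of a Fourier series. We
average this square in time against a smooth weight, and the diagonal terms give the energy.
This device is due to Ingham \cite{I}. In a rectangle, the waves which graze a wall have
nearly equal frequencies. We handle them by an idea which Mehrenberger \cite{M} introduced for
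the wave equation (see also \cite{KL}): each mode is assigned to the wall which it faces, and
on that wall the square of the sum of the other modes is discarded. We prove directly the
inequality that we need.

This argument says nothing about large waves, for which the identity of \cite{A} remains
valid. Although we do not use that identity, we show in the appendix that it follows from one
application of the divergence theorem in the fluid domain.

\subsection*{Organization of the paper}
Section~\ref{S2} reduces the problem to the linear one, which is treated in Section~\ref{S3}.
Theorem~\ref{TI} follows in Section~\ref{S4}. Proposition~\ref{counter} is proved in
Section~\ref{S5}. The constants implied by $\lesssim$ and $\gtrsim$ depend only on
$g,h,L_1,L_2$.

\section{About the Cauchy problem for small data}\label{S2}

\subsection{The Craig--Sulem--Zakharov system}

Let $G(\eta)\psi=(\partial_y\phi-\nabla\eta\cdot\nabla\phi)|_{y=\eta}$. Then $G(0)=G_0$, and
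Green's formula gives $\int_QG(\eta)\psi\,dx=0$ and
$\Hr=\mez\int_Q(g\eta^2+\psi G(\eta)\psi)\,dx$. The water-wave equations are equivalent
(see \cite{Z,CS,L}) to
\begin{equation}\label{system}
\partial_t\eta=G_0\psi+R_1,\qquad \partial_t\psi=-g\eta+R_2,
\end{equation}
where, with $B=\partial_y\phi|_{y=\eta}=(G(\eta)\psi+\nabla\eta\cdot\nabla\psi)/(1+|\nabla\eta|^2)$,
$$
R_1=G(\eta)\psi-G_0\psi,\qquad R_2=\mez(1+|\nabla\eta|^2)B^2-\mez|\nabla\psi|^2 .
$$
It is classical that these remainders are quadratic. We recall why.

\begin{lemm}\label{quad}
If $\eta,\psi\in C^\infty(\xT^2)$ and $\nm\eta_4+\nm{\nabla\psi}_{5/2}\le\eps$ with $\eps$
small enough, then $\nm B_{5/2}\lesssim\eps$ and $\nm{R_1}_{5/2}+\nm{R_2}_{5/2}\lesssim\eps^2$.
\end{lemm}

\begin{proof}
On $\xT^2\times(-h,0)$ put $\rho=z+(1+z/h)\eta$ and $\varphi(x,z)=\phi(x,\rho(x,z))$. Then
$$
\cn_{x,z}(M\nabla_{x,z}\varphi)=0,\qquad
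M=\begin{pmatrix}\partial_z\rho\,I_2&-\nabla\rho\\
-\nabla\rho^{\top}&(1+|\nabla\rho|^2)/\partial_z\rho\end{pmatrix},
$$
and the third component of $M\nabla_{x,z}\varphi$ equals $0$ at $z=-h$ and $G(\eta)\psi$ at
$z=0$. The space $H^3$ of the strip is an algebra, and $\nm{M-I}_{H^3}\lesssim\eps$. Write
$\varphi=\varphi_0+\varphi_1$ with $\varphi_0=\frac{\cosh((z+h)|D|)}{\cosh(h|D|)}\psi$, so that
$\nm{\nabla_{x,z}\varphi_0}_{H^3}\lesssim\eps$. With $F=(M-I)\nabla_{x,z}\varphi$, we have
$$
\Delta_{x,z}\varphi_1=-\cn_{x,z}F,\qquad \varphi_1|_{z=0}=0,\qquad
(\partial_z\varphi_1+F_3)|_{z=-h}=0 .
$$
Elliptic regularity in the flat strip gives
$$
\nm{\nabla_{x,z}\varphi_1}_{H^3}\lesssim\nm F_{H^3}
\lesssim\eps\big(\eps+\nm{\nabla_{x,z}\varphi_1}_{H^3}\big),
$$
so both norms are $O(\eps^2)$. The trace theorem then bounds
$R_1=(\partial_z\varphi_1+F_3)|_{z=0}$. The bounds for $B$ and $R_2$ follow, since
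$H^{5/2}(\xT^2)$ is an algebra.
\end{proof}

\subsection{Existence on large time intervals}

We use the same existence theorem as \cite[\S5]{A}, namely \cite[Theorem 4.16]{L} (see also
\cite{AL}), with a flat bottom and with the indices $t_0=3/2$ and $N=5$ of that book. It is
written there for $x\in\xR^d$ and for the unknowns $(\eta,\psi)/\eps$. As in \cite{A}, we use
its periodic version, together with the uniqueness and the propagation of smoothness given by
the local theory \cite{ABZ3}. Set
$$
\mathcal E=\nm\eta_5^2+\nm{G_0^{1/2}\psi}_3^2
+\sum_{1\le|\alpha|\le5}\nm{G_0^{1/2}(\partial_x^\alpha\psi-B\partial_x^\alpha\eta)}_0^2,
$$
and let $P=-\partial_t\phi-\mez|\nabla_{x,y}\phi|^2-gy$ be the pressure.

\begin{theo}[from Lannes \cite{L}]\label{cauchy}
For every $C_0>0$ there are $c_*,C_*>0$ such that, for all $\eps\in(0,1]$, the following holds.
If smooth periodic data satisfy $\mathcal E\le C_0\eps^2$, $\eta\ge-h/2$ and
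$-\partial_yP|_{y=\eta}\ge g/2$, then \eqref{system} has a unique smooth solution on
$[0,c_*/\eps]$, and $\mathcal E\le C_*\eps^2$ on this interval.
\end{theo}

\subsection{Comparison with the linear wave}

Let $\omega(\xi)=(g|\xi|\tanh(h|\xi|))^{1/2}$. The linear counterparts of $\sqrt g\,\eta$ and of
$\Br_j(T)$ are
$$
\zeta(t)=\RE\big(e^{-it\omega(D)}u_0\big),\qquad
\Or_j(T)=\frac{L_j}2\int_0^T\!\!\int_{\Gamma_j}\zeta^2\,dS\,dt .
$$

\begin{prop}\label{compare}
There is $\delta>0$ with the following property. Let $\eta_0,\psi_0$ be smooth and even, with
$\int_Q\eta_0\,dx=0$, and set $\eps=\nm{u_0}_6$. If $T\ge1$ and $T\eps\le\delta$, then there is a
unique smooth solution in the tank on $[0,T]$, and
\begin{equation}\label{comp}
|\Br_j(T)-\Or_j(T)|\lesssim T^2\eps^3,\qquad \Big|\Hr-\mez\nm{u_0}_0^2\Big|\lesssim\eps^3 .
\end{equation}
\end{prop}

\begin{proof}
If $\eps=0$ the fluid is at rest, so let $\eps>0$. At $t=0$ we have
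$\nm{\eta}_6+\nm{\nabla\psi}_5\lesssim\eps$, and $B=O(\eps)$ in $C^1$ by Lemma~\ref{quad}. Hence
$\mathcal E(0)\lesssim\eps^2$. Moreover $-\partial_yP=g+O(\eps)$ at $t=0$ by elliptic regularity,
because $P+gy$ has Laplacian $-|\nabla_{x,y}^2\phi|^2$, equals $g\eta$ on the surface and has zero
normal derivative on the bottom. For small $\delta$, Theorem~\ref{cauchy} thus gives a solution
on $[0,T]$ with
$$
\nm{\eta(t)}_5+\nm{\nabla\psi(t)}_{5/2}\lesssim\eps .
$$
It is even by uniqueness, $\eta\ge-h/2$, and the mean of $\eta$ stays zero.

By \eqref{system},
$$
\partial_tu+i\omega(D)u=\sqrt g\,R_1+iG_0^{1/2}R_2,
$$
and the right-hand side is $O(\eps^2)$ in $H^2\subset L^\infty$ by Lemma~\ref{quad}. Since
$e^{-it\omega(D)}$ is unitary on $H^2$, Duhamel's formula gives
$|\sqrt g\,\eta-\zeta|\lesssim T\eps^2$. As $|\eta|+|\zeta|\lesssim\eps$, we get, uniformly on
$[0,T]\times Q$,
$$
\Theta=\frac g2\eta^2-\eta R_2=\mez\zeta^2+O(T\eps^3).
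$$
This proves the first estimate. For the second, note that
$\Hr-\mez\nm{u_0}_0^2=\mez\int_Q\psi R_1\,dx$ at $t=0$. Since $R_1$ has mean zero, this is
$O(\nm{\nabla\psi}_0\nm{R_1}_0)=O(\eps^3)$.
\end{proof}

\section{The main inequality}\label{S3}

For $n\ge0$, let $e^j_n(x_j)$ be the function $\cos(\pi nx_j/L_j)$ normalized in $L^2(0,L_j)$.
Expand a smooth even function with mean zero as
$u_0=\sum_{n,m\ge0}u_{nm}e^1_n(x_1)e^2_m(x_2)$, where $u_{00}=0$.

\begin{prop}\label{linear}
There is $C=C(g,h,L_1,L_2)$ such that, for all $T>0$ and $\Lambda\ge1$,
\begin{equation}\label{main}
\Or_1(T)\ge\frac T8\sum_{m\le n\le\Lambda}|u_{nm}|^2-\frac{C\Lambda^2}{T^3}\nm{u_0}_0^2 .
\end{equation}
By symmetry, the same holds for $\Or_2(T)$ with the sum taken over $n\le m\le\Lambda$.
\end{prop}

\begin{proof}
Let $k_{nm}=(\pi n/L_1,\pi m/L_2)$, $\omega_{nm}=\omega(k_{nm})$ and
$\gamma_n=\sqrt{L_1}\,e^1_n(L_1)$, so that $\gamma_n^2\in\{1,2\}$. By Parseval's formula in $x_2$,
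\begin{equation}\label{pars}
\Or_1(T)=\mez\sum_m\int_0^T\Big(\sum_n\zeta_{nm}(t)\Big)^2dt,\qquad
\zeta_{nm}(t)=\gamma_n\RE\big(u_{nm}e^{-i\omega_{nm}t}\big).
\end{equation}
Fix $m$. Let $S=\{n:m\le n\le\Lambda\}$, and let $\mathcal P$ be the set of pairs $n>n'$ with at
least one member in $S$. Discarding the square of $\sum_{n\notin S}\zeta_{nm}$, we have
\begin{equation}\label{square}
\Big(\sum_n\zeta_{nm}\Big)^2\ge\sum_{n\in S}\zeta_{nm}^2
+2\sum_{(n,n')\in\mathcal P}\zeta_{nm}\zeta_{n'm}.
\end{equation}

\emph{The frequencies in a pair are separated.} If $(n,n')\in\mathcal P$, then $n\ge m$ and
$n'\le\Lambda$. The first fact shows that $r=|k_{nm}|$ is comparable to $n\ge1$, and the second
that $n\le\Lambda+(n-n')\le2\Lambda(n-n')$. Hence, with $r'=|k_{n'm}|<r$,
\begin{equation}\label{gap}
\omega_{nm}-\omega_{n'm}\ge\frac{g\tanh(hr)(r-r')}{2\sqrt{gr}}
\gtrsim\frac{r^2-r'^2}{r^{3/2}}\gtrsim\frac{n-n'}{\sqrt n}\gtrsim\sqrt{\frac{n-n'}\Lambda}.
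\end{equation}

\emph{Averaging in time.} Fix $w\in C_0^\infty(0,1)$ with $0\le w\le2$ and $\int w=1$, and set
$\langle f\rangle=\int_0^1w(\tau)f(T\tau)\,d\tau$. Four integrations by parts give
$|\langle e^{i\nu t}\rangle|\lesssim(T\nu)^{-4}$ for $\nu\ne0$. Recall that
$2\RE a\RE b=\RE(a\bar b+ab)$. Since $\omega_{nm}\gtrsim1$ whenever $u_{nm}\ne0$,
$$
\langle\zeta_{nm}^2\rangle\ge\Big(\mez-\frac C{T^4}\Big)|u_{nm}|^2 .
$$
Since the sum of two frequencies is at least their difference, \eqref{gap} gives
$$
|\langle\zeta_{nm}\zeta_{n'm}\rangle|\lesssim\frac{\Lambda^2}{T^4}\,
\frac{|u_{nm}|^2+|u_{n'm}|^2}{(n-n')^2}\qquad\text{for }(n,n')\in\mathcal P .
$$
As $\sum_{p\ge1}p^{-2}<\infty$, we deduce from \eqref{square} that
$$
\frac2T\int_0^T\Big(\sum_n\zeta_{nm}\Big)^2dt\ge\Big\langle\Big(\sum_n\zeta_{nm}\Big)^2\Big\rangle
\ge\mez\sum_{n\in S}|u_{nm}|^2-\frac{C\Lambda^2}{T^4}\sum_n|u_{nm}|^2 .
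$$
It remains to sum over $m$ and to use \eqref{pars}.
\end{proof}

\section{Proof of Theorem~\ref{TI}}\label{S4}

If $\chi\equiv1$, then $\nm{u_0}_6\lesssim N^6\nm{u_0}_0$, which implies \eqref{freq} with $s=6$ and
a fixed $A$. So we may use \eqref{freq} in all cases. Below, $C$ and $C_1$ may depend on
$\chi,s,A$, but not on $N,K_0,c$ or the data. Let
$$
\kappa=9+\beta+4\beta s,\qquad K_0\ge32\max\{1,L_2\},\qquad T=T_N,\qquad \eps=\nm{u_0}_6 .
$$
By \eqref{crude} with $s=6$, we have $\eps\le CcN^{9-\kappa}$. By \eqref{freq},
$\eps\le AN^{2\beta s}\nm{u_0}_0$. Since $T\le2K_0N^\beta$,
\begin{equation}\label{small}
T\eps\le CK_0c,\qquad T\eps^3\le CK_0c\,\nm{u_0}_0^2 .
\end{equation}
Thus Proposition~\ref{compare} applies when $K_0c$ is small, and gives the solution on $[0,T]$.

Using \eqref{freq} again, we find that
$$
\sum_{\max\{n,m\}>\Lambda}|u_{nm}|^2\le C\Lambda^{-2s}\nm{u_0}_s^2\le\mez\nm{u_0}_0^2
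\qquad\text{for }\Lambda=C_1N^{2\beta},
$$
provided $C_1\ge1$ is large enough. Each of the other modes occurs in at least one of the two sums
in Proposition~\ref{linear}, and $\Lambda^2/T^4\le C_1^2/K_0^4$. Therefore \eqref{comp},
\eqref{main} and \eqref{small} give
$$
\Br(T)\ge\Big(\frac1{16}-\frac C{K_0^4}-CK_0c\Big)T\nm{u_0}_0^2,\qquad
\Hr\le\Big(\mez+CK_0c\Big)\nm{u_0}_0^2 .
$$
Choosing first $K_0$ large and then $c$ small, we obtain
$$
\Br(T)\ge\frac T{32}\Hr\ge\max\{1,L_2\}\,\Hr .
$$

If the wave does not depend on $x_2$, only the modes with $m=0$ are present, and they all satisfy
$m\le n$. The same lower bound then holds for
$\Br_1(T)=L_1L_2\int_0^T\Theta(t,L_1,0)\,dt$ alone. This proves the last assertion, both for $\Hr$
and for the energy per unit width $\Hr/L_2$.\qed

\section{Proof of Proposition~\ref{counter}}\label{S5}

We build $\chi$ from small, very rapidly oscillating bumps. A trigonometric polynomial of much lower
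degree can single out one of them, and the resulting wave is too slow to reach the walls. Throughout,
$\eta_0=0$, so that
$$
\sqrt g\,\nm{u_0}_0=\nm{\omega(D)\psi_0}_0,\qquad
\sqrt g\,\zeta(t)=\sigma_t(D)\psi_0\quad\text{with }\sigma_t=\omega\sin(t\omega).
$$

\emph{One bump.} Let $b\ne0$ be real, smooth and supported in the interior of $Q$ (and extended by
reflection). For an integer $\ell\ge1$, set $\xi=(\pi\ell/L_1,0)$ and $f=b\cos(\xi\cdot x)$. We have
$\omega(\xi)\gtrsim\sqrt\ell$. Since $\omega^2$ is even and Lipschitz,
$$
|\omega(k\pm\xi)-\omega(\xi)|\lesssim\frac{|k|}{\omega(\xi)},\qquad\text{hence}\qquad
|\sigma_t(k\pm\xi)-\sigma_t(\xi)|\lesssim(1+t)|k| .
$$
Expanding $b$ in Fourier series, we get
$$
|\omega(D)f-\omega(\xi)f|\le C_b,\qquad |\sigma_t(D)f-\sigma_t(\xi)f|\le C_b(1+t).
$$
Moreover $f=0$ on $\partial Q$, and $\nm f_0^2\to\mez\nm b_0^2$ as $\ell\to\infty$. If
$\nm{\psi_0-f}_3\le1$, then $\omega(D)(\psi_0-f)$ and $\sigma_t(D)(\psi_0-f)$ are $O(1)$ in
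$H^2\subset L^\infty$, uniformly in $t$. So, for $\ell$ large and $T\ge1$, every smooth even
$\psi_0$ with $\nm{\psi_0-f}_3\le1$ satisfies
\begin{equation}\label{bump}
\nm{u_0}_0^2\ge\ell/C_b,\qquad \Or_1(T)+\Or_2(T)\le C_bT^3 .
\end{equation}

\emph{The cut-off.} Take disjoint open discs $D_j$, $j\ge1$, in a compact subset of the interior of
$Q$, and real functions $b_j,\theta_j\in C_0^\infty(D_j)$ with $b_j\ne0$ and $\theta_jb_j=b_j$. Given
an integer $N_j>j$, set $\ell_j=N_j^{4j}$ and $f_j=b_j\cos(\pi\ell_jx_1/L_1)$, and let $p_j$ be the
sum of the terms with $n+m\le N_j$ in the cosine series of $\theta_j$. We choose $N_j$ so large that
\eqref{bump} applies to $f_j$ and
$$
4C_{b_j}^2\le N_j^j,\qquad \nm{\ell_j^{-j}f_j}_{C^{j-1}}\le2^{-j},\qquad
\nm{p_j-\theta_j}_3\le\ell_j^{-j-1}.
$$
The last condition can be met because the coefficients of $\theta_j$ decay faster than any power.
By the second, $\chi=\sum_j\ell_j^{-j}f_j$ is smooth. Since $\ell_j^j\chi\theta_j=f_j$, the function
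$\psi_0=\ell_j^j\chi p_j$ satisfies $\nm{\psi_0-f_j}_3\le C_\chi/\ell_j\le1$ for large $j$. Then
\eqref{bump} and the first condition give
$$
\Or_1(T)+\Or_2(T)\le\frac14\nm{u_0}_0^2\qquad\text{for }1\le T\le N_j^j .
$$

\emph{Conclusion.} Given $\beta,K_0,\kappa,c$, fix such a $j$, so large that
$1\le T_{N_j}\le N_j^j$. For small $\tau>0$, the data $(0,\tau\psi_0)$ are of the form \eqref{data}
with $N=N_j$. By Proposition~\ref{compare}, their solution exists on $[0,T_N]$ and
$$
\Hr-\Br(T_N)\ge\frac{\tau^2}4\nm{u_0}_0^2-O(\tau^3),
$$
which is positive when $\tau$ is small.\qed

\appendix
\section{The exact identity}

We give here a direct derivation of the identity of \cite[Theorems 1.3 and 4.1]{A}. The identity and
the choice of the multiplier are Alazard's. The tool is the classical formula of Rellich \cite{R};
for related computations on water waves, see \cite{BO,LH,A2,AZ}. Our only remark is that one vector
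field, depending on $\eta$, performs all the steps at once.

Let $d\in\{1,2\}$ be the dimension of $Q$. For $d=1$, $Q=[0,L_1]$ and
$\Br(T)=L_1\int_0^T\Theta(t,L_1)\,dt$. In both cases $\Br(T)=\int_0^T\!\int_Q\cn(x\Theta)\,dxdt$. Let
$\Sigma(t)$ be the solid part of $\partial\Omega(t)$, with outward normal $\mathbf n$, and set
$$
\mu=\frac{2d-1}4,\qquad\lambda=\frac{2d+5}4,\qquad v=\nabla_{x,y}\phi,\qquad
X=(x,\,y-\lambda\eta(t,x)).
$$

\begin{prop}[Alazard \cite{A}]
Every smooth solution on $[0,T]$ satisfies
\begin{align*}
\Br(T)&=\frac T2\Hr+\mez\int_0^T\!\!\int_{\Sigma(t)}|v|^2X\cdot\mathbf n\,dS\,dt
-\Big[\int_Q\eta\,(x\cdot\nabla\psi+\mu\psi)\,dx\Big]_0^T\\
&\quad-\lambda\int_0^T\!\!\iint_{\Omega(t)}\partial_y\phi\,\nabla\eta\cdot\nabla\phi\,dxdydt .
\end{align*}
\end{prop}

\begin{proof}
Let $W=(X\cdot v)v-\mez|v|^2X$. Since $v$ is the gradient of a harmonic function,
$$
\cn_{x,y}W=\sum_{i,j}v_iv_j\partial_iX_j-\mez|v|^2\cn_{x,y}X
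=\frac{1-d}2|v|^2-\lambda\,\partial_y\phi\,\nabla\eta\cdot\nabla\phi .
$$
On $\Sigma$ we have $W\cdot\mathbf n=-\mez|v|^2X\cdot\mathbf n$. On the free surface, with
$q=x\cdot\nabla\eta+(\lambda-1)\eta$, we have $X\cdot(-\nabla\eta,1)=-q$ and
$X\cdot v=x\cdot\nabla\psi-qB$, while \eqref{ww} reads $v\cdot(-\nabla\eta,1)=\partial_t\eta$ and
$B\partial_t\eta-\mez|v|^2=\partial_t\psi+g\eta$. Thus
\begin{align*}
W\cdot(-\nabla\eta,1)&=\partial_t\eta\,x\cdot\nabla\psi-q\,(\partial_t\psi+g\eta)\\
&=\partial_t\big(\eta\,x\cdot\nabla\psi+\mu\eta\psi\big)+\cn(x\Theta)
-\mu\psi\,\partial_t\eta-\frac g4\eta^2,
\end{align*}
as one sees by expanding the last line and using $\lambda-1=d-\mu=\frac d2+\frac14$. Now apply the
divergence theorem to $W$ in $\Omega(t)$. Since
$\int_Q\psi\,\partial_t\eta\,dx=\iint_\Omega|v|^2dxdy$ and $\mu+\frac{1-d}2=\frac14$, the integrals of
$|v|^2$ over $\Omega$ and of $\eta^2$ over $Q$ add up to $\Hr/2$. Integration in time gives the result.
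\end{proof}

\end{document}
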